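\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{sublemma}[lemma]{Sublemma}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\f}{\varphi}
\newcommand{\n}{\mathfrak{n}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ak}{AK}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Danielewski varieties over an arbitrary base]{On automorphisms of Danielewski varieties over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an affine domain over any field, let $0\ne a\in B$, and let $Q\in B[Z]$ be monic of degree at least two. We prove that the AK invariant of $B[Y,Z]/(aY-Q(Z))$ is $B$ if and only if $a$ has degree at least two under every nontrivial exponential map on $B$. In that case we determine the exponential maps, the automorphism group and the isomorphism class. The criterion extends to towers of such equations, and it gives the AK invariant of every irreducible surface $f(x)y=Q(x,z)$ with $f\ne0$, whether or not $Q$ is monic.
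\end{abstract}
\maketitle

\section{Introduction}

We work over a field $\K$ on which no assumption is made. Rings are commutative and unital, an affine domain is a finitely generated $\K$-algebra without zero divisors, and isomorphisms are $\K$-linear. We write $C^*$ for the group of units of a ring $C$ and $C^{[n]}$ for a polynomial ring in $n$ variables over $C$.

The AK invariant, or Makar-Limanov invariant, of an affine domain consists of the elements fixed by every action of the additive group. Since automorphisms preserve it, computing it is often the main step in finding an automorphism group. Makar-Limanov \cite{ML2} used it in this way for the complex surfaces $x^ny=P(z)$. Crachiola \cite{Cr} carried the method to arbitrary fields. For the surfaces $x^ny=z^2+h(x)z$ with $n\ge2$ and $h(0)\ne0$, he showed that the invariant is $\K[x]$ and found the exponential maps, the automorphisms and the isomorphism classes.

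These results have since been extended in three directions. The first concerns surfaces. Equations $x^ny=Q(x,z)$ were treated by Dubouloz and Poloni \cite{DP} and by Poloni \cite{Po}. Equations $f(x)y=Q(x,z)$ with $Q$ monic in $z$ were treated in characteristic zero by Bianchi and Veloso \cite{BV} (see also \cite{ABEG}) and over any field by Saha \cite{Sa}. The second concerns the hypersurfaces $x_1^{n_1}\cdots x_m^{n_m}y=Q(x_1,\dots,x_m,z)$ with $Q$ monic in $z$ and all $n_i\ge2$, studied by Dubouloz \cite{Du}, by Gaifullin \cite{Ga}, and over any field by Ghosh and Gupta \cite{GG}. The third concerns systems of such equations. Gupta and Sen \cite{GS,GS2} and Sun and Zeng \cite{SZ,SZ2} considered two equations. Evdokimova \cite{Ev} recently considered any number of them, over an algebraically closed field of characteristic zero and under conditions on the exponents. In all this work the base is a polynomial ring, and the coefficient of $y$ is a monomial once the base has more than one variable.

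We remove both restrictions and give a condition that is necessary as well as sufficient. Let $B$ be any affine domain, let $0\ne a\in B$, let $Q\in B[Z]$ be monic of degree at least two, and put $A=B[Y,Z]/(aY-Q(Z))$. Our main result, Theorem~\ref{T:main}, says that
\[
\ak(A)=B\iff \deg_\f(a)\ge2\ \text{ for every nontrivial exponential map $\f$ on $B$,}
\]
and that this happens exactly when every automorphism of $A$ preserves $B$. In characteristic zero the condition reads $D^2a\ne0$ for every nonzero locally nilpotent derivation $D$ of $B$. It does not involve $Q$, and no normality or separability is required. The coefficient $a$ may be squarefree or even irreducible: the condition holds for $a=x_1\cdots x_m(x_1+\dots+x_m+1)$, and, over an algebraically closed field, for the equation of any irreducible plane curve that is singular or irrational. The same criterion holds for towers of any length, with $a$ the product of the coefficients. When it is satisfied we describe all automorphisms and isomorphisms (Section~\ref{S:aut}).

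For surfaces $f(x)y=Q(x,z)$ we also drop the hypothesis that $Q$ is monic (Corollary~\ref{C:surfaces}). We do not treat general nonmonic equations in higher dimension, and we do not describe the automorphism group when the criterion fails.

Danielewski \cite{Da} introduced his surfaces to show that $A^{[1]}\cong A'^{[1]}$ need not imply $A\cong A'$. In the last section we deduce that every affine domain of positive dimension is the AK invariant of infinitely many pairwise nonisomorphic algebras with isomorphic cylinders.

The proof draws on several earlier ideas. We use homogenization of exponential maps \cite{DHML,Cr}. Filtering by the degree of one known action in order to exclude the others was developed by Alhajjar \cite{Al}, and the modules of this filtration were studied by Freudenburg \cite{Fr}. The relation between homogeneous actions and cylinders appears in the work of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}. The easier half of our criterion is close to Isaev's construction of derivations on fiber products \cite{Is}. The condition on $a$ itself comes from Freudenburg and Moser-Jauslin \cite{FM}, who used it in characteristic zero, under grading hypotheses, to decide when a ring with a root adjoined is rigid.

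\section{Methods}

\subsection*{Exponential maps and absolute degree}

An \emph{exponential map} on a $\K$-domain $C$ is a $\K$-algebra homomorphism $\f=\f_U:C\to C[U]$ such that $\f_0$ is the identity and $\f_V\f_U=\f_{U+V}$, where $\f_V(U)=U$. Setting $U=1$ gives an automorphism of $C$. The ring of invariants is $C^\f=\{f\mid\f(f)=f\}$, and $\f$ is \emph{nontrivial} if $C^\f\ne C$. The intersection of all the rings $C^\f$ is $\ak(C)$. The function $\deg_\f(f)=\deg_U\f(f)$ is additive on products. Following \cite{FM}, define the \emph{absolute degree} of $0\ne a\in C$ by
\[
|a|=\min\{\deg_\f(a)\mid \f\text{ is a nontrivial exponential map on }C\}.
\]
We put $|a|=\infty$ if there is no such map. A polynomial $F(U)$ is \emph{additive} if $F(U+V)=F(U)+F(V)$.

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{Cr}}]\label{L:facts}
Let $\f$ be a nontrivial exponential map on an affine domain $C$. Let $t\in C$ have minimal positive $\f$-degree, and let $c$ be the leading coefficient of $\f(t)$.
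\begin{itemize}
\item[(a)] $C^\f$ is factorially closed and algebraically closed in $C$, and $\trdeg_\K C^\f=\trdeg_\K C-1$.
\item[(b)] $\f(t)-t$ is an additive polynomial with coefficients in $C^\f$.
\item[(c)] $C[c^{-1}]$ is the polynomial ring $C^\f[c^{-1}][t]$.
\end{itemize}
\end{lemma}

We also need the standard way of clearing denominators.

\begin{lemma}\label{L:clear}
Let $C$ be an affine domain, let $S\subseteq C\setminus0$ be multiplicatively closed, and let $\theta$ be an exponential map on $S^{-1}C$. Then for some $u\in S$ the map $\theta_{uU}$ restricts to an exponential map on $C$. Its degree function is the restriction of $\deg_\theta$.
\end{lemma}

\begin{proof}
Choose $u\in S$ with $u\,\theta(f)\in C[U]$ for every $f$ in a finite generating set of $C$. Then $\theta_{uU}(C)\subseteq C[U]$. The element $u$ is a unit of $S^{-1}C$, hence is $\theta$-invariant. Replacing $U$ by $uU$ therefore preserves the two axioms, and it does not change degrees.
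\end{proof}

\subsection*{Leading coefficients}

From now on $B$ is an affine domain, $L=\Frac(B)$, and $z$ is an indeterminate. Absolute degrees are always computed in $B$. Without further qualification, the degree of an element of $L[z]$ is its degree in $z$.

For a ring $B[z]\subseteq A\subseteq L[z]$, let $I_n(A)\subseteq L$ be the $B$-module of $z^n$-coefficients of the elements of $A$ of degree at most $n$. These modules commute with localization of $B$. If $A\subseteq A'$ and $I_n(A)=I_n(A')$ for all $n\le N$, then by induction $A$ and $A'$ have the same elements of degree at most $N$.

Let $r\ge0$, let $a_1,\dots,a_r\in B\setminus0$, and let $2\le w_1<\dots<w_r$ be integers. We say that $A$ has \emph{type} $(a_1,w_1;\dots;a_r,w_r)$ if
\begin{equation}\label{E:type}
I_n(A)=c_n^{-1}B\quad\text{for all }n\ge0,\qquad\text{where } c_n=\prod_{i=1}^r a_i^{\lfloor n/w_i\rfloor}.
\end{equation}
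We call $a=a_1\cdots a_r$ the \emph{modulus}. The ring $B[z]$ has the empty type.

Suppose that $A$ has a type. Then $A\cap L=B$, and any elements $g_n\in A$ of degree $n$ with leading coefficients $c_n^{-1}$ form a $B$-basis of $A$. Let $w\ge1$ be a common multiple of the $w_i$. We call $P\in A$ \emph{monic of degree $w$} if it has degree $w$ and leading coefficient $c_w^{-1}$. For $A=B[z]$ this is the usual notion. Since $c_{j+lw}=c_jc_w^l$, for such a $P$ the elements
\begin{equation}\label{E:basis}
g_jP^l\qquad(0\le j<w,\ l\ge0)
\end{equation}
form a $B$-basis of $A$. In particular $A$ is an affine domain. Lemma~\ref{L:clear}, applied to $z\mapsto z+U$ on $L[z]$, gives an exponential map on $A$ with ring of invariants $B$.

The definition of type and the next lemma apply equally over a localization of $B$.

\begin{lemma}\label{L:step}
Let $C$ have type $(a_1,w_1;\dots;a_r,w_r)$, and let $w\ge1$ be a common multiple of the $w_i$. Let $0\ne e\in B$ and $\n=\sqrt{eB}$. Suppose that $Q\in C$ is congruent modulo $\n C$ to a monic element of degree $w$.
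\begin{itemize}
\item[(a)] There are $u\in1+\n C$ and a monic $P\in C$ of degree $w$ with $P\equiv uQ\pmod{eC}$. We have $(e,P)C=(e,Q)C$ and
\[
C[Y]/(eY-Q)\cong C[Q/e]=C[P/e].
\]
\item[(b)] If $w\ge2$ and $w>w_i$ for all $i$, then $C[Q/e]$ has type $(a_1,w_1;\dots;a_r,w_r;e,w)$, and $eC[Q/e]\cap C=(e,Q)C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): This is a form of Weierstrass preparation. Let $Q_0\equiv Q\pmod{\n C}$ be monic of degree $w$, and let $M$ be the module of elements of $C$ of degree less than $w$. By \eqref{E:basis}, the map $(\rho,u)\mapsto\rho+uQ_0$ is a bijection $M\oplus C\to C$. So $\mu(\rho,u)=\rho+uQ$ is a map of free $B$-modules which is bijective modulo $\n$. Since $\n/eB$ is a nilpotent ideal, filtering by its powers shows that $\mu$ is bijective modulo $e$.

Write $Q_0\equiv\rho+uQ\pmod{eC}$. Modulo $\n$ we have $\mu(\rho,u)\equiv\mu(0,1)$, so $u\in1+\n C$, and $u$ is a unit modulo $e$. Put $P=Q_0-\rho$. Then $(e,P)C=(e,Q)C$, and hence $C[P/e]=C[Q/e]$.

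Injectivity of $\mu$ modulo $e$ also shows that $Q$ is not a zero divisor modulo $e$. If $eF_1=(eY-Q)F_2$ in $C[Y]$, it follows that $e$ divides $F_2$, and so $eY-Q$ divides $F_1$. Thus $C[Y]/(eY-Q)$ has no $e$-torsion and embeds in $C[e^{-1}]$.

(b): Put $v=P/e$. The basis \eqref{E:basis} of $C$ consists of the elements $e^lg_jv^l$, so the elements $g_jv^l$ with $0\le j<w$ and $l\ge0$ span $C[v]$. There is exactly one of them in each degree $n=j+lw$, and its leading coefficient is $c_n^{-1}e^{-\lfloor n/w\rfloor}$. This gives the type. Finally, an element $\sum b_{jl}g_jP^l=\sum b_{jl}e^lg_jv^l$ of $C$ lies in $eC[v]$ if and only if $e$ divides every $b_{j0}$, that is, if and only if it lies in $(e,P)C$.
\end{proof}

\subsection*{Hypersurfaces, towers, and surfaces}

Let $a_1,\dots,a_r\in B\setminus0$ be pairwise comaximal, and let $P_i\in B[Z]$ be monic of degrees $2\le w_1<\dots<w_r$. We call
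\[
A=B[z,\,P_1(z)/a_1,\dots,P_r(z)/a_r]
\]
a \emph{split algebra}. By Lemma~\ref{L:step}(a), the split algebras with $r=1$ are the hypersurfaces $B[Y,Z]/(aY-Q(Z))$ of the introduction.

\begin{lemma}\label{L:split}
A split algebra $A$ has type $(a_1,w_1;\dots;a_r,w_r)$. A polynomial in $B[z]$ of degree less than $w_i$ lies in $a_iA$ if and only if it lies in $a_iB[z]$.
\end{lemma}

\begin{proof}
Both statements can be checked after localizing at a maximal ideal of $B$. There at most one $a_i$ is a nonunit, and Lemma~\ref{L:step}(b) applies with $C=B[z]$.
\end{proof}

Next let $a_1,\dots,a_r\in B\setminus0$ satisfy $a_{i-1}\in\sqrt{a_iB}$ for $1<i\le r$. Let $Q_i\in B[Y_0,\dots,Y_{i-1}]$ be monic of degree $d_i\ge2$ in $Y_{i-1}$. Put
\[
A_i=B[Y_0,\dots,Y_i]/(a_1Y_1-Q_1,\dots,a_iY_i-Q_i),\qquad w_i=d_1\cdots d_i.
\]
We write $y_i$ for the class of $Y_i$, set $z=y_0$ and $J_i=(a_i,Q_i)A_{i-1}$, and call $A_r$ a \emph{tower}. The double and multi Danielewski varieties of \cite{GS,SZ,Ev} with all degrees at least two and all exponents positive are towers over a polynomial ring.

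\begin{lemma}\label{L:tower}
For $1\le i\le r$, the ring $A_i$ embeds in $L[z]$ and has type $(a_1,w_1;\dots;a_i,w_i)$. It is generated over $B$ by elements of degree at most $w_i$, and $a_iA_i\cap A_{i-1}=J_i$.
\end{lemma}

\begin{proof}
Put $\n_i=\sqrt{a_iB}$. It suffices to show by induction that Lemma~\ref{L:step} applies with $(C,e,Q,w)=(A_{i-1},a_i,Q_i,w_i)$. This is clear for $i=1$.

Assume it for some $i<r$. Let $P_i$ be the resulting monic element and put $v=P_i/a_i$. From $P_i\equiv uQ_i\pmod{a_iA_{i-1}}$ with $u\in1+\n_iA_{i-1}$ we get
\[
y_i\in v+A_{i-1}+\n_iA_i.
\]
So modulo $\n_iA_i$ the element $Q_{i+1}$ is a monic polynomial of degree $d_{i+1}$ in $v$ with coefficients in $A_{i-1}$. The basis $g_jP_i^l=a_i^lg_jv^l$ of $A_{i-1}$ shows that each of these coefficients is congruent modulo $\n_iA_i$ to an element of degree less than $w_i$. Hence $Q_{i+1}\equiv v^{d_{i+1}}+\rho\pmod{\n_iA_i}$ for some $\rho\in A_i$ of degree less than $w_{i+1}$. The right side is a monic element of $A_i$ of degree $w_{i+1}$. As $\n_i\subseteq\n_{i+1}$, this completes the induction.
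\end{proof}

Finally, let $f\in\K[X]$ be monic, let $Q\in\K[X,Z]$ be any polynomial coprime to $f$, and put
\begin{equation}\label{E:surface}
R=\K[X,Y,Z]/(f(X)Y-Q(X,Z)).
\end{equation}
Write $f=f_0f_1f_2\cdots$, where $f_d$ is the product, with multiplicities, of the monic irreducible factors $\pi$ of $f$ for which $Q\bmod\pi$ has degree $d$ in $Z$.

\begin{lemma}\label{L:surface}
After a change of the variable $z$, the ring $R$ is a split algebra over $B=\K[x,f_0^{-1}]$. Its type consists of the pairs $(f_d,d)$ with $d\ge2$ and $f_d\ne1$.
\end{lemma}

\begin{proof}
Since $fY-Q$ is irreducible, $R=\K[x,z,Q/f]$. By partial fractions, $R$ is generated over $\K[x,z]$ by the elements $Q/f_d$. The polynomial $Q$ is a unit modulo every prime factor of $f_0$, hence modulo $f_0$. So $\K[x,z,Q/f_0]=B[z]$.

Let $d\ge1$ and $f_d\ne1$. Modulo $f_d$, the $z^d$-coefficient of $Q$ is a unit and the higher coefficients are nilpotent. After multiplying by an inverse of that unit, Lemma~\ref{L:step}(a) gives a monic $P_d\in\K[x][z]$ of degree $d$ with $(f_d,Q)=(f_d,P_d)$. Thus we may replace $Q/f_d$ by $P_d/f_d$.

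Put $z'=P_1/f_1$, or $z'=z$ if $f_1=1$. Then $z\in f_1z'+\K[x]$. As a polynomial in $z'$, each $P_d$ with $d\ge2$ has degree $d$ and leading coefficient $f_1^d$, which is a unit modulo $f_d$. So $(f_d,P_d)B[z']=(f_d,\widetilde P_d)B[z']$ with $\widetilde P_d$ monic of degree $d$ in $z'$, and $R$ is generated over $B[z']$ by the elements $\widetilde P_d/f_d$.
\end{proof}

\subsection*{Homogenization}

Let $A$ have a type. The graded ring associated with the filtration by degree is
\[
\gr(A)=\bigoplus_{n\ge0}B\zeta_n\subseteq L[z],\qquad \zeta_n=z^n/c_n,
\]
and the top part of an element is its leading term. Generators of $B$, together with the elements $g_j$ and $P$ in \eqref{E:basis}, form a finite set with the following property: each element of $A$ of degree $n$ is a $\K$-linear combination of monomials in this set, all of degree at most $n$. This is the hypothesis needed for the homogenization theorem, which then takes the following form.

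\begin{theorem}[{\cite{DHML}, \cite[Theorem 2.3]{Cr}}]\label{T:top}
A nontrivial exponential map $\f$ on $A$ induces a nontrivial exponential map $\psi$ on $\gr(A)$ which fixes the leading term of every nonzero element of $A^\f$. The map $\psi$ is \emph{homogeneous}: it preserves the grading when $U$ is given a suitable rational weight.
\end{theorem}

If $\psi$ is homogeneous, then the $\psi$-degree of an element is the maximum of the $\psi$-degrees of its homogeneous components. Hence $\gr(A)^\psi$ is a graded subring, and the minimal positive $\psi$-degree is attained by a homogeneous element.

\section{Exponential maps of $ay=Q(z)$}

In this section $A$ is an algebra that has a type, and $a$ is its modulus. The basic case is $A=B[Y,Z]/(aY-Q(Z))$ with $Q$ monic of degree at least two. Split algebras and towers are also allowed, with $a=a_1\cdots a_r$.

\begin{theorem}\label{T:main}
The following are equivalent.
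\begin{itemize}
\item[(i)] $|a|\ge2$.
\item[(ii)] $A^\f=B$ for every nontrivial exponential map $\f$ on $A$.
\item[(iii)] $\ak(A)=B$.
\item[(iv)] Every automorphism of $A$ maps $B$ onto $B$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:surfaces}
Let $R$ be the ring \eqref{E:surface}. If $f_0=1$ and $\deg_X(f_2f_3\cdots)\le1$, then $R$ is isomorphic to $\K^{[2]}$ or to $\K[X,Y,Z]/(XY-P(Z))$ with $\deg P\ge2$, and $\ak(R)=\K$. In every other case $\ak(R)=\K[x,f_0^{-1}]$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $A$ has a nontrivial exponential map, (ii) implies (iii). Since automorphisms preserve $\ak(A)$, (iii) implies (iv). The key to (i)$\Rightarrow$(ii) is the following statement about $G=\gr(A)$.

\begin{sublemma}\label{S:key}
If a nontrivial homogeneous exponential map $\psi$ on $G$ fixes a nonzero homogeneous element of positive degree, then $|a|\le1$.
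\end{sublemma}

\begin{proof}
Let $S$ be the set of nonzero homogeneous elements of $G^\psi$, and let $S_0=S\cap B$. Consider the graded ring
\[
H=S^{-1}G=\bigoplus_{n\in\mathbf Z}H_n\subseteq L[z,z^{-1}].
\]
We compute the ideal $H_1H_{-1}$ of $H_0$ in two ways.

First, define $c_n\in L$ by the product in \eqref{E:type} for all $n\in\mathbf Z$, and put $\zeta_n=z^n/c_n$. Let $w\ge1$ be a common multiple of the $w_i$, so that $\zeta_{n+N}=\zeta_n\zeta_N$ whenever $w$ divides $N$. We claim that
\begin{equation}\label{E:Hn}
H_n=(S_0^{-1}B)\,\zeta_n\qquad\text{for all }n\in\mathbf Z.
\end{equation}
A nonzero element of $H_n$ can be written as a fraction whose denominator is the $w$th power of an element of $S$. It then has the form $b\zeta_{n+N}/(b'\zeta_N)$, where $b,b'\in B$, $w$ divides $N$, and $b'\zeta_N\in S$. Since $G^\psi$ is factorially closed, $b'\in S_0$ and $\zeta_N\in S$. The fraction equals $(b/b')\zeta_n$, which proves one inclusion. Because $S$ contains an element of positive degree, the same argument gives $\zeta_N\in S$ for arbitrarily large multiples $N$ of $w$. Taking $N\ge-n$, we find $\zeta_n=\zeta_{n+N}/\zeta_N\in H_n$. This proves \eqref{E:Hn}.

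Every $w_i$ is at least $2$, so $c_1=1$ and $c_{-1}=a^{-1}$. Thus $\zeta_1\zeta_{-1}=a$, and
\begin{equation}\label{E:first}
H_0=S_0^{-1}B,\qquad H_1H_{-1}=aH_0.
\end{equation}

Second, every nonzero homogeneous element of $S^{-1}G^\psi$ is a unit, and some have positive degree. So $S^{-1}G^\psi=K[h,h^{-1}]$, where the degree zero part $K$ is a field and $h$ is homogeneous of some degree $q\ge1$. Let $t\in G$ be a homogeneous element of minimal positive $\psi$-degree, and let $m$ be its degree in $z$. The leading coefficient of $\psi(t)$ lies in $S$. By Lemma~\ref{L:facts}(c),
\[
H=K[h,h^{-1}][t]
\]
is a polynomial ring in $t$. Since $z\in H$ has degree $1$, the integers $m$ and $q$ are coprime. Therefore $H_0=K[s]$ with $s=t^qh^{-m}$, and $H_n=H_0\eta_n$, where $\eta_n$ is the unique monomial $h^it^j$ of degree $n$ with $0\le j<q$. The monomial $\eta_1\eta_{-1}$ has degree zero, and its exponent of $t$ is less than $2q$. It is therefore $1$ or $s$.

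Comparing with \eqref{E:first}, we obtain $S_0^{-1}B=K[s]$ and $\deg_s(a)\le1$. Apply Lemma~\ref{L:clear} to the map $s\mapsto s+U$ on $K[s]$. This gives a nontrivial exponential map on $B$ under which $a$ has degree at most $1$.
\end{proof}

Now assume (i), and let $\f$ be a nontrivial exponential map on $A$. By Theorem~\ref{T:top} and Sublemma~\ref{S:key}, the ring $A^\f$ has no element of positive degree. So $A^\f\subseteq A\cap L=B$. These two rings have the same transcendence degree and $A^\f$ is algebraically closed in $A$. Hence $A^\f=B$, which is (ii).

It remains to prove (iv)$\Rightarrow$(i). Suppose that $\f$ is a nontrivial exponential map on $B$ with $\deg_\f(a)\le1$. Put $S=B^\f\setminus0$, $K=\Frac(B^\f)$ and $A_K=S^{-1}A$. Then $S^{-1}B=K[s]$ for any $s\in B$ of minimal positive $\f$-degree. We will find an exponential map $\theta$ on $A_K$ such that $\theta(s)|_{U=u}$ has positive degree in $z$ for every $u\in S$. Lemma~\ref{L:clear}, followed by evaluation at $U=1$, then gives an automorphism of $A$ that sends $s$ outside $B$, contrary to (iv).

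\emph{Case 1.} Suppose $\deg_\f(a)=0$. Then every $a_i$ lies in $S$, so $I_n(A_K)=K[s]$ for all $n$, and $A_K=K[s,z]$. Let $\theta$ fix $K[z]$ and send $s$ to $s+zU$.

\emph{Case 2.} Suppose $\deg_\f(a)=1$, and take $s=a$. Exactly one $a_i$ lies outside $S$, and it belongs to $K^*s$. With $w=w_i$ we get $I_n(A_K)=s^{-\lfloor n/w\rfloor}K[s]$. Choose $y\in A_K$ of degree $w$ with leading coefficient $s^{-1}$. The elements $z^jy^l$ with $j<w$ form a $K[s]$-basis of $A_K$. Hence $A_K=K[s,y,z]$, and $sy-z^w$ is a polynomial in $K[s,z]$ of degree less than $w$. After subtracting an element of $K[s,z]$ from $y$, we may assume that
\[
sy=P(z),\qquad P\in K[Z]\text{ monic of degree }w.
\]
The elements $y,z$ are algebraically independent over $K$. The exponential map on $K(y)[z]$ that fixes $K(y)$ and sends $z$ to $z+yU$ takes $s$ to
\[
\frac{P(z+yU)}{y}=s+\frac{P(z+yU)-P(z)}{y}\in A_K[U].
\]
It therefore restricts to an exponential map $\theta$ on $A_K$. For $u\in S$, the element $P(z+uy)/y$ of $L[z]$ has degree $w^2-w>0$.
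\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:surfaces}]
By Lemma~\ref{L:surface}, $R$ is a split algebra over $B=\K[x,f_0^{-1}]$ with modulus $a=f_2f_3\cdots$. If $f_0\ne1$, every exponential map on $B$ fixes the unit $f_0$ and is trivial by Lemma~\ref{L:facts}(a), so $|a|=\infty$. If $f_0=1$, then $\deg_\f(a)=\deg_X(a)\deg_\f(x)$, so $|a|=\deg_X(a)$. Theorem~\ref{T:main} now gives the last assertion.

In the remaining case, either $a=1$ and $R=\K^{[2]}$, or $a$ is linear. If $a$ is linear, we translate $x$ so that $a=x$ and reduce the monic polynomial modulo $x$, which gives the equation $xy=P(z)$. This surface has an exponential map with invariants $\K[x]$ and, by symmetry, one with invariants $\K[y]$. In both cases $\ak(R)=\K$.
\end{proof}

For instance, the surface $x(x-1)y=xz^3+z^2$ has AK invariant $\K[x]$, whereas $x(x-1)y=xz^2+z$ has AK invariant $\K$. The second example shows that the word ``monic'' cannot simply be deleted from the criterion for hypersurfaces.

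We can now list the exponential maps. For an additive polynomial $F\in B[U]$, let $\f^F$ be the exponential map on $L[z]$ that fixes $L$ and sends $z$ to $z+F(U)$. Call $F$ \emph{admissible} if $\f^F(A)\subseteq A[U]$.

\begin{corollary}\label{C:exp}
Let $A$ be a split algebra or a tower, with $|a|\ge2$. The exponential maps on $A$ are the restrictions of the maps $\f^F$ with $F$ admissible.
\begin{itemize}
\item[(a)] For a split algebra, $F$ is admissible if and only if
\[
P_i(Z+F(U))\equiv P_i(Z)\pmod{a_i}\qquad\text{for all }i.
\]
If $\partial P_i/\partial Z$ is not a zero divisor in $(B/a_iB)[Z]$, the $i$th congruence is equivalent to $a_i\mid F$.
\item[(b)] For split algebras and towers alike, every additive $F$ divisible by $a$ is admissible. If $w_1\cdots w_r\ne0$ in $\K$, there are no others.
\end{itemize}
\end{corollary}

\begin{proof}
A nontrivial exponential map $\f$ fixes $B$, so $\deg_\f(g)=\deg_\f(z)\deg_z(g)$ for nonzero $g\in A$. Thus $z$ has minimal positive $\f$-degree, and Lemma~\ref{L:facts}(b) gives $\f=\f^F$.

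(a): We have $\f^F(P_i(z)/a_i)\in A[U]$ if and only if $P_i(z+F)-P_i(z)\in a_iA[U]$. This difference has degree less than $w_i$ in $z$, so Lemma~\ref{L:split} gives the congruence. The congruence holds if $a_i\mid F$. Otherwise, let $\beta U^j$ be the lowest nonzero term of $F$ modulo $a_i$. The $U^j$-coefficient of the difference is then congruent to $\beta\,\partial P_i/\partial Z$, which is nonzero under the stated hypothesis.

(b): Let $a\mid F$. For split algebras use (a). For towers, induction on $i$ gives $\f^F(g)-g\in a_{i+1}\cdots a_rA_i[U]$ for all $g\in A_i$, because $\f^F(y_i)-y_i=(\f^F(Q_i)-Q_i)/a_i$.

Conversely, let $F$ be admissible and put $w=w_1\cdots w_r$. The element $\f^F(g_w)-g_w$ of $A[U]$ has degree less than $w$ in $z$, and its $z^{w-1}$-coefficient is $wF/c_w$. This coefficient must lie in $c_{w-1}^{-1}B[U]$. Since $c_w/c_{w-1}=a$, we get $a\mid wF$.
\end{proof}

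Taking $B=\K[x]$, $a=x^n$ and $Q=Z^2+h(x)Z$ with $h(0)\ne0$ recovers \cite[Theorem 3.1]{Cr}. In characteristic $p$ an admissible $F$ need not be divisible by $a$: the surface $x^py=z^p$ admits $z\mapsto z+xU$, $y\mapsto y+U^p$.

The following examples show how the criterion is checked in higher dimension.

\begin{example}
Let $B=\K[x_1,\dots,x_m]$ and $a=\ell_1\cdots\ell_n$, where the $\ell_j$ are polynomials of degree one, not necessarily distinct, with linear parts $\ell_j^0$. Then
\[
|a|=\min_{0\ne v\in\K^m}\#\{j\mid\ell_j^0(v)\ne0\}.
\]
Indeed, translation by $vU$ gives $a$ the degree counted on the right. Conversely, let $\f$ be nontrivial, and expand the vector $(\f(x_i)-x_i)_i\in B[U]^m$ in a $\K$-basis of $B[U]$. Some coefficient $v\in\K^m$ is nonzero, and $\ell_j^0(v)=0$ whenever $\ell_j$ is invariant. So $\deg_\f(a)$ is at least the count for $v$.

Thus $\ak(A)=B$ if and only if the forms $\ell_j^0$ still span the dual of $\K^m$ after any one of them is deleted. This holds for $x_1\cdots x_m(x_1+\dots+x_m+1)$. For a monomial it says that all exponents are at least two, which is the hypothesis of \cite{Du,GG}. For a tower with $r\ge2$ whose $a_i$ are monomials with positive exponents, it holds automatically.
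\end{example}

\begin{example}
Let $\K$ be algebraically closed and $B=\K^{[2]}$. By the theorems of Rentschler \cite{Re} and Miyanishi \cite{Mi}, each nontrivial exponential map on $B$ has the form $u\mapsto u$, $v\mapsto v+F(u,U)$ in suitable coordinates $u,v$. Hence $\ak(A)\ne B$ if and only if
\[
a=p_1(u)v+p_0(u)
\]
in some coordinates. An irreducible polynomial of this form defines a smooth rational curve. So $\ak(A)=B$ whenever $a$ is irreducible and the curve $a=0$ is singular or irrational. One such threefold is $(x_1^2-x_2^3)y=z^2+z$.
\end{example}

\section{Automorphisms of $ay=Q(z)$}\label{S:aut}

Let $A\subseteq L[z]$ and $A'\subseteq L'[z']$ have types over affine domains $B$ and $B'$. Primes denote the data belonging to $A'$. Units can be deleted from a type, so we assume that no $a_i$ or $a_i'$ is a unit. Given an isomorphism $\sigma:B\to B'$ and elements $\lambda\in B'^*$ and $b\in B'$, let
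\[
\alpha_{\sigma,\lambda,b}:L[z]\to L'[z']
\]
be the isomorphism that extends $\sigma$ and sends $z$ to $\lambda z'+b$. We write $P^\sigma$ for the result of applying $\sigma$ to the coefficients of a polynomial $P$. In the next lemma the criterion is imposed on $A$ only.

\begin{lemma}\label{L:iso}
Suppose $|a|\ge2$. The isomorphisms $A\to A'$ are exactly the restrictions of the maps $\alpha=\alpha_{\sigma,\lambda,b}$ such that
\begin{equation}\label{E:match}
r=r',\qquad w_i=w_i',\qquad\sigma(a_i)B'=a_i'B'\quad(1\le i\le r)
\end{equation}
and $\alpha(A)\subseteq A'$. When \eqref{E:match} holds, this inclusion is equivalent
\begin{itemize}
\item[(a)] for two split algebras, to $P_i^\sigma(\lambda Z+b)\equiv\lambda^{w_i}P_i'(Z)\pmod{a_i'}$ for all $i$;
\item[(b)] for two towers, to $\alpha(J_i)=J_i'$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha:A\to A'$ be an isomorphism. The ring $B'$ is the ring of invariants of a nontrivial exponential map on $A'$. Transporting that map to $A$ and using Theorem~\ref{T:main}(ii), we get $\alpha^{-1}(B')=B$. So $\alpha$ restricts to an isomorphism $\sigma:B\to B'$ and extends to an isomorphism $L[z]\to L'[z']$. Hence $\alpha(z)=\lambda z'+b$ with $\lambda\in L'^*$ and $b\in L'$. It follows that $\alpha$ preserves degrees and that
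\[
\lambda^n\sigma(I_n(A))=I_n(A')\qquad\text{for all }n.
\]
For $n=1$ this gives $\lambda\in B'^*$, and then $b\in A'\cap L'=B'$. Thus $\sigma(c_n)B'=c_n'B'$ for all $n$.

Put $a(n)=a_i$ if $n=w_i$, and $a(n)=1$ if $n$ is none of the $w_i$. Then $c_n/c_{n-1}=\prod_{j\mid n}a(j)$. Induction on $n$ gives $\sigma(a(n))B'=a'(n)B'$, and \eqref{E:match} follows because the $a_i$ and $a_i'$ are nonunits.

Conversely, if \eqref{E:match} holds, then $\alpha(A)$ and $A'$ have the same modules $I_n$. An inclusion between them is therefore an equality.

(a): The element $\alpha(P_i(z)/a_i)$ lies in $A'$ if and only if $P_i^\sigma(\lambda z'+b)-\lambda^{w_i}P_i'(z')\in a_i'A'$. This difference has degree less than $w_i$, so Lemma~\ref{L:split} applies.

(b): For $i<r$, the rings $A_i$ and $A$ have the same modules $I_n$ for $n<w_{i+1}$. By Lemma~\ref{L:tower}, $A_i$ is therefore the subring generated by the elements of $A$ of degree less than $w_{i+1}$. So an isomorphism maps each $A_i$ onto $A_i'$, and it maps $J_i=a_iA_i\cap A_{i-1}$ onto $J_i'$. The converse follows by induction from $A_i=A_{i-1}[a_i^{-1}J_i]$.
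\end{proof}

Taking $A'=A$ gives the automorphism group of every split algebra and every tower with $|a|\ge2$. Through Lemma~\ref{L:surface} this covers all the surfaces \eqref{E:surface} except the plane and the surfaces $xy=P(z)$, for which see \cite{ML1,BD}. For hypersurfaces the result is as follows.

\begin{theorem}\label{T:aut}
Let $A=B[Y,Z]/(aY-Q(Z))$, where $Q$ is monic of degree $d\ge2$ and $a$ is a nonzero nonunit with $|a|\ge2$. The automorphisms of $A$ correspond bijectively to the triples $(\sigma,\lambda,b)\in\Aut(B)\times B^*\times B$ for which
\[
\sigma(a)=\varepsilon a,\qquad Q^\sigma(\lambda Z+b)=\lambda^dQ(Z)+aW(Z)
\]
with $\varepsilon\in B^*$ and $W\in B[Z]$. The automorphism acts on $B$ by $\sigma$, and
\[
z\mapsto\lambda z+b,\qquad y\mapsto\varepsilon^{-1}\bigl(\lambda^dy+W(z)\bigr).
\]
In particular it lifts to an automorphism of $B[Y,Z]$. The triples $(\mathrm{id},1,b)$ with $b\in aB$ form a normal subgroup $N\cong(B,+)$, whose cosets are distinguished by the data $(\sigma,\lambda,b\bmod a)$.
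\end{theorem}

\begin{proof}
The correspondence is Lemma~\ref{L:iso}(a), and the image of $y$ is found from $y=Q(z)/a$. Let $\tau_\beta=\alpha_{\mathrm{id},1,\beta}$. For $\beta\in aB$ this is an automorphism of $A$, and
\[
\alpha_{\sigma,\lambda,b}\,\tau_\beta=\alpha_{\sigma,\lambda,b+\sigma(\beta)}=\tau_{\sigma(\beta)/\lambda}\,\alpha_{\sigma,\lambda,b}.
\]
Since $\sigma(aB)=aB$, the assertions about $N$ follow.
\end{proof}

If $d\ne0$ in $\K$, a translation of $Z$ removes the $Z^{d-1}$-term of $Q$, and the extension splits.

\begin{corollary}
In Theorem~\ref{T:aut}, suppose that $d\ne0$ in $\K$ and that $Q=Z^d+\sum_{j\le d-2}q_jZ^j$. Then $\Aut(A)\cong(B,+)\rtimes\Gamma$, where $\Gamma$ is the group of automorphisms $\alpha_{\sigma,\lambda,0}$ with
\[
\sigma(aB)=aB,\qquad\sigma(q_j)\equiv\lambda^{d-j}q_j\pmod a\quad(0\le j\le d-2).
\]
\end{corollary}

\begin{proof}
Comparing $Z^{d-1}$-coefficients gives $d\lambda^{d-1}b\in aB$, so $b\in aB$. The other coefficients then give the stated congruences.
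\end{proof}

\section{Remarks on the cancellation problem}

Write $A(a,Q)=B[Y,Z]/(aY-Q(Z))$, with $Q$ monic of degree at least two. When $|a|\ge2$, Lemma~\ref{L:iso} shows that this algebra determines the pair $(B,aB)$ up to isomorphism. If $Q$ is separable modulo $a$, its cylinder depends only on $Q$ and the radical of $aB$. This is Danielewski's principle \cite{Da}; see \cite{Du,GG,MP} for other versions. We include a proof valid over any base.

\begin{lemma}\label{L:cyl}
Let $a,a'\in B\setminus0$ generate ideals with the same radical. If $(a,Q,\partial Q/\partial Z)=B[Z]$, then $A(a,Q)^{[1]}\cong A(a',Q)^{[1]}$.
\end{lemma}

\begin{proof}
The hypothesis depends only on the radical. Comparing both $a$ and $a'$ with $aa'$, we may assume that $a\mid a'$ and $a'\mid a^n$ for some $n$. Put $A'=B[z',Q(z')/a']$, let $T$ be an indeterminate, and set $z=z'+aT$. Then $Q(z)\in aA'[T]$, so $A=B[z,Q(z)/a]$ is a copy of $A(a,Q)$ inside $A'[T]$.

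Modulo $aA$, the element $z$ is a root of $Q$ at which the derivative is a unit. Newton iteration gives $z_1\in z+aA$ with $Q(z_1)\in a^nA\subseteq a'A$. In $A'[T]$ we have $Q(z')-Q(z_1)=(z'-z_1)E$, where $E$ is congruent modulo $a$ to the derivative of $Q$ at $z'$. So $E$ is a unit modulo $a$, hence modulo $a'$. It follows that $s=(z'-z_1)/a'$ lies in $A'[T]$.

Conversely, $A[s]$ contains $z'=z_1+a's$. It contains $Q(z')/a'$, because $Q(z')\equiv Q(z_1)\pmod{a'A[s]}$. It also contains $T=(z-z_1)/a-(a'/a)s$. Therefore $A'[T]=A[s]$, and $s$ is transcendental over $A$ by comparison of transcendence degrees.
\end{proof}

Together with the classification, this gives Danielewski's phenomenon over every base.

\begin{theorem}
Let $B$ be an affine domain of positive dimension over any field. There is an element $g\in B$ such that the algebras
\[
R_n=B[Y,Z]/(g^nY-Z^2-Z),\qquad n\ge1,
\]
are pairwise nonisomorphic, while the rings $R_n^{[1]}$ are all isomorphic. Moreover, $\ak(R_n)=B$ for $n\ge2$.
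\end{theorem}

\begin{proof}
Let $g$ be the product of a nonzero nonunit and a finite set of nonzero generators of $B$. By factorial closedness, an exponential map on $B$ that fixes $g$ is trivial. Hence $|g^n|\ge n$, and Theorem~\ref{T:main} gives $\ak(R_n)=B$ for $n\ge2$. Since $(2Z+1)^2-4(Z^2+Z)=1$, Lemma~\ref{L:cyl} shows that the cylinders are isomorphic.

Suppose that $R_n\cong R_m$ with $n>m\ge1$. Lemma~\ref{L:iso} gives $B/g^nB\cong B/g^mB$. Composing the quotient map $B/g^nB\to B/g^mB$ with an isomorphism back to $B/g^nB$ gives a surjective endomorphism of a noetherian ring with nonzero kernel. This is impossible.
\end{proof}

\end{document}
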